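\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{On the Colin de Verdi\`ere number of sparse random graphs}}

\bigskip\textbf{Abstract}
\end{center}

A graph with $m$ edges has Colin de Verdi\`ere number at most about $\sqrt{2m}$. We prove that almost every sparse graph of large average degree attains this bound: if $p\to0$ and $np\to\infty$, then $\mu(G(n,p))=(1+o(1))n\sqrt p$ with high probability. Complete minors account for only a fraction $1/\sqrt{\log(np)}$ of this value. In the proof, the edge weights perform a random walk which acts on the spectrum like Gaussian noise with one block removed. This drives the top eigenvalues together, and a randomized Newton scheme then makes them equal.

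\section{Introduction}

The Colin de Verdi\`ere number $\mu(G)$ is the largest stable multiplicity of the second eigenvalue of a Schr\"odinger operator on a graph $G$. Colin de Verdi\`ere \cite{CdV} proved that it is minor monotone and that $\mu\le3$ characterizes planar graphs. Lov\'asz and Schrijver \cite{LS} showed that $\mu\le4$ characterizes linklessly embeddable graphs; see also the survey \cite{HLS}. Large values are much less understood. Pendavingh \cite{Pen} proved that $\mu(\mu+1)/2\le m+1$ for a graph with $m$ edges. In the other direction, the standard tool is the bound $\mu(G)\ge h(G)-1$, where $h(G)$ is the order of a largest complete minor. McCarty \cite{McC} discusses conjectural lower bounds in terms of the average degree, and Kalu\v za and Koval \cite{KK} the difficulty of checking stability for a given matrix.

For the random graph $G(n,p)$, the value of $h$ was found by Bollob\'as \textit{et al} \cite{BCE} and Fountoulakis \textit{et al} \cite{FKO}. When $p\to0$ and $np\to\infty$, these results give
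\begin{equation}
(1-o(1))\frac{n\sqrt p}{\sqrt{\log(np)}}\le\mu(G(n,p))\le(1+o(1))\,n\sqrt p\,,\label{gap}
\end{equation}
and we know of no better bounds in the literature. For fixed $p$, Hall \textit{et al} \cite{HHMS} studied two variants of $\mu$ that have no sign condition on the entries, and located them asymptotically between $np$ and $n\sqrt p$.

We close the gap in \eqref{gap} by showing that the upper bound is the truth, including its constant. An eigenvalue of multiplicity $k$ imposes about $k^2/2$ equations, so nearly all the edge weights are needed as unknowns. They must nevertheless stay positive, and no eigenvalue may cross the multiple one. We move the weights by small Gaussian steps whose compression to the top spectral subspace vanishes. The entries of these steps are dependent, and the subspace depends on the graph. We show that the steps still have the same second order effect as a Gaussian Wigner matrix with the corresponding block removed. The top eigenvalues therefore stop repelling each other, and the repulsion from the rest of the spectrum gathers them into a narrow cluster. An exact multiple eigenvalue is then obtained by Newton steps whose off-diagonal parts have mean zero, which keeps both their norms and their entries under control.

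Several ingredients have precedents. Random walks with frozen constraints come from discrepancy theory; see Bansal \cite{Ban}, Lovett and Meka \cite{LM}, and Reis and Rothvoss \cite{RR}. The spectral evolution is a variant of that of Dyson \cite{Dy}, and we follow it with a moving barrier as in Batson \textit{et al} \cite{BSS}. Montanari and Subag \cite{MS} used second order moves to solve Gaussian systems of equations. Rank reduction by Gaussian sampling is described by Barvinok \cite{Bar}.

The theorems are stated in Section \ref{main}, and Section \ref{examples} draws some consequences. Section \ref{proofs} deduces the theorems from an approximate result, Theorem \ref{approx}. Section \ref{tech} contains an asymptotic freeness statement and some norm estimates, which are used in the Appendix to prove Theorem \ref{approx}.

We use the following notation. We write $\|X\|$ for the operator norm, $|X|$ for the Euclidean (Frobenius) norm, and $\|X\|_1$ for the sum of the absolute values of the entries. We set $\tr=n^{-1}\Tr$, denote by $J$ the all-ones matrix, and identify scalars with multiples of $I$. The space $\Sy$ of real symmetric matrices of order $n$ has the scalar product $\Tr(XY)$ and the semidefinite order $\preceq$. For an orthogonal projection $P$ we put $\Sy_P=P\Sy P$ and $Q=I-P$. For a set $E$ of pairs, $D_E$ is the orthogonal projection of $\Sy$ onto the matrices supported on $E$. The letters $c,C$ stand for positive absolute constants, and ``whp'' means with probability tending to one as $n\to\infty$.

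\section{Main results}\label{main}

\subsection{On random graphs of vanishing density}

Let $G$ be a graph on $\{1,\dots,n\}$ with edge set $E$. The number $\mu(G)$ is the largest corank of a matrix $M\in\Sy$ with the following properties.
\begin{enumerate}
\item[$\mathbf{M_1}$] For $i\ne j$, $M_{ij}<0$ if $ij\in E$ and $M_{ij}=0$ otherwise.
\item[$\mathbf{M_2}$] $M$ has exactly one negative eigenvalue, counted with multiplicity.
\item[$\mathbf{M_3}$] If $U\in\Sy$ vanishes on $E$ and on the diagonal, and $MU=0$, then $U=0$.
\end{enumerate}
Condition $\mathbf{M_3}$ is the strong Arnold property. By counting dimensions, it implies
\begin{equation}
\mu(G)(\mu(G)+1)/2\le n+\#E\,.\label{upper}
\end{equation}

\begin{theorem}\label{sparse}
Let $p=p(n)$ satisfy $p\to0$ and $np\to\infty$. Then
\[
\frac{\mu(G(n,p))}{n\sqrt p}\to1\quad\text{in probability.}
\]
\end{theorem}

No rate is required in either hypothesis.

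\subsection{On random graphs of small fixed density}

Theorem \ref{sparse} follows, by contracting paths, from the next statement.

\begin{theorem}\label{dense}
There is $p_0>0$ such that, for every fixed $p\in(0,p_0)$, whp
\[
(1-3p^{1/64})\,n\sqrt p\le\mu(G(n,p))\le(1+o(1))\,n\sqrt p\,.
\]
\end{theorem}

\begin{remark}
The exponent $1/64$ has not been optimized. We do not determine the exact constant when $p$ is fixed, nor when $np$ stays bounded.
\end{remark}

\section{Examples}\label{examples}

\subsection{Uniform and regular random graphs}

Since $\mu$ is monotone, Theorem \ref{sparse} transfers to any model that contains a binomial random graph with almost as many edges. This is elementary for the uniform model. For regular graphs with $\log n\ll d\ll n$ it is proved by Dudek \textit{et al} \cite{DFRS}. Together with \eqref{upper}, we get the following.

\begin{corollary}
If $n\ll m\ll n^2$, then almost every graph with $n$ vertices and $m$ edges has $\mu=(1+o(1))\sqrt{2m}$. If $\log n\ll d\ll n$, then almost every $d$-regular graph with $n$ vertices has $\mu=(1+o(1))\sqrt{dn}$.
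\end{corollary}

Thus a typical such graph has asymptotically the same Colin de Verdi\`ere number as a complete graph with as many edges.

\subsection{Comparison with complete minors}

In the range of Theorem \ref{sparse}, $h(G(n,p))=(1+o(1))n\sqrt{p/\log(np)}$ whp, by \cite{FKO}.

\begin{corollary}
If $p\to0$ and $np\to\infty$, then whp $G=G(n,p)$ satisfies $\mu(G)=(1+o(1))\,h(G)\sqrt{\log(np)}$.
\end{corollary}

\section{Proofs of the main results}\label{proofs}

We first state a result that produces a narrow cluster of eigenvalues, and then make the cluster exact. Let $\theta>0$ be sufficiently small and independent of $n$, and set
\begin{equation}
p=\theta^{64},\qquad\kappa=(1-\theta)\sqrt p,\qquad\gamma=\theta\sqrt p/10,\qquad s=\sqrt{np(1-p)}\,.\label{param}
\end{equation}

\subsection{An approximately multiple top eigenvalue}

\begin{theorem}\label{approx}
There is an absolute constant $c_0>0$ such that the following holds with $\eta=e^{-c_0/\theta}$. Let $E$ be the edge set of $G(n,p)$. Whp there exist a number $\lambda$, a matrix $H\in\Sy$, a spectral projection $P$ of $H$, and a matrix $W\in\Sy$ supported on $E$, such that:
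\begin{enumerate}
\item[(a)] the entries of $W$ on $E$ are at least $1/(2s)$, and $\|W-(p/s)J-H\|\le\eta$;
\item[(b)] $\gamma Q\preceq\lambda-H\preceq C/\sqrt p$, the rank of $P$ is at least $(\kappa-\gamma)n$, and at most $3\gamma n$ eigenvalues of $P(\lambda-H)P$ exceed $\eta$;
\item[(c)] at most $\eta^2n^2$ singular values of $D_E:\Sy_P\to\Sy$ are less than $\gamma$;
\item[(d)] $\|y\|_1\ge c\,p^{3/2}\sqrt n\,|y|$ for every $y$ in the range of $P$.
\end{enumerate}
\end{theorem}

The proof is deferred to the Appendix. We shall often use that $\eta$ is smaller than any given power of $\theta$ once $\theta$ is small.

\subsection{Proof of Theorem \ref{dense}}

The upper bound comes from \eqref{upper}. For the lower bound, fix $E,\lambda,H,P,W$ satisfying (a)--(d). Let $E'$ be the edge set of an independent $G(n,p')$ with $p'=\theta p$. We shall show that whp the graph with edge set $E\cup E'$ has $\mu\ge(1-2\theta)n\sqrt p$. Its edge probability is at most $\bar p=(1+\theta)p$, so monotonicity gives $\mu(G(n,\bar p))\ge(1-3\theta)n\sqrt{\bar p}$ whp. This proves the theorem, since $\theta\le\bar p^{1/64}$ and $\bar p$ takes all small values.

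\medskip\noindent\textit{Step 1: A robust Arnold property.} Let $\delta=p^{20}$. We claim that whp, for every set $S$ of at most $\delta n^2$ pairs,
\begin{equation}
|D_{(E\cup E')\setminus S}Y|\ge\delta|Y|\quad\text{for all }Y\in\Sy_P\,.\label{robust}
\end{equation}
Let $Y\in\Sy_P$ with $|Y|=1$. Apply (d) to its rows, then the triangle inequality, then (d) to its columns. This gives $\|Y\|_1\ge2un$ with $u=cp^3$. By the Cauchy--Schwarz inequality, at least $u^2n^2$ entries of $Y$ have modulus at least $u/n$. So at least $u^2n^2/3$ pairs $i<j$ have this property. With probability at least $1-\exp(-cp'u^2n^2)$, at least $p'u^2n^2/4$ of these pairs lie in $E'$. In that case
\begin{equation}
|D_{E'\setminus S}Y|\ge2v,\qquad\text{where }v=u^2\sqrt{p'}/4\,.\label{oneY}
\end{equation}

Let $\mathcal Y_S\subset\Sy_P$ be spanned by the singular vectors of $D_{E\setminus S}:\Sy_P\to\Sy$ with singular value less than $\gamma$. By (c) and interlacing,
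\begin{equation}
\dim\mathcal Y_S\le\#(S\cap E)+\eta^2n^2\le2\delta n^2.\label{dimY}
\end{equation}
There are at most $(e/\delta)^{\delta n^2}$ sets $S$, and the unit sphere of each $\mathcal Y_S$ has a $v$-net of size at most $(3/v)^{2\delta n^2}$. None of these objects depends on $E'$. By a union bound, whp \eqref{oneY} holds on all the nets. Hence $|D_{E'\setminus S}Y|\ge v|Y|$ on $\mathcal Y_S$.

Write a unit element of $\Sy_P$ as $Y=Y_1+Y_2$, with $Y_2\in\mathcal Y_S$ and $Y_1\perp\mathcal Y_S$. If $|Y_1|\ge v/4$, then $|D_{E\setminus S}Y|\ge\gamma v/4$. Otherwise $|D_{E'\setminus S}Y|\ge v|Y_2|-|Y_1|\ge v/2$. Both bounds exceed $\delta$, which proves \eqref{robust}.

From now on we fix $E'$ satisfying \eqref{robust}. We also assume that its adjacency matrix $A'$ satisfies $\|A'-p'J\|\le s$, which holds whp by the usual bound on the norm of a Wigner matrix \cite{AGZ}.

\medskip\noindent\textit{Step 2: The Schur complement.} Let $X\in\Sy$ with $\|X-H\|\le\sqrt\eta$. Let $R(X)$ be the inverse of $Q(\lambda-X)Q$ on the range of $Q$, extended by zero, and put
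\[
T=T(X)=P+R(X)XP,\qquad\Phi(X)=T^{\top}(\lambda-X)T\in\Sy_P\,.
\]
Then $\|R(X)\|\le2/\gamma$, $\|T-P\|\le2\sqrt\eta/\gamma$ and $P\preceq T^\top T\preceq2P$. The matrix $\Phi(X)$ is the Schur complement of a positive definite block of $\lambda-X$. Thus $\lambda-X\succeq0$ if $\Phi(X)\succeq0$, and $T$ maps the kernel of $\Phi(X)$ in the range of $P$ bijectively onto $\ker(\lambda-X)$. If also $\|X+Y-H\|\le\sqrt\eta$, completing the square gives
\begin{equation}
\Phi(X+Y)=\Phi(X)-T^\top YT-T^\top Y\,R(X+Y)\,YT\,.\label{schur}
\end{equation}
The last term has norm at most $4\|Y\|^2/\gamma$.

For each $S$ as in Step 1, there is a linear map $\Lambda=\Lambda_{X,S}$, from $\Sy_P$ to the matrices supported on $(E\cup E')\setminus S$, such that
\begin{equation}
T^\top\Lambda(Z)T=Z,\qquad|\Lambda(Z)|\le\frac4\delta|Z|,\qquad\operatorname{rank}(D_{E'\setminus E}\circ\Lambda)\le\#(S\cap E)+\eta^2n^2.\label{inverse}
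\end{equation}
Indeed, $|TYT^\top-Y|\le\delta|Y|/2$ on $\Sy_P$. By \eqref{robust}, all singular values of $Y\mapsto D_{(E\cup E')\setminus S}(TYT^\top)$ are at least $\delta/2$. By \eqref{dimY}, the same is true of $Y\mapsto D_{E\setminus S}(TYT^\top)$, with at most $\#(S\cap E)+\eta^2n^2$ exceptions. On the span of the exceptional singular vectors, let $\Lambda$ be the pseudo-inverse of the adjoint of the first map. On its orthogonal complement, use the second map instead.

\medskip\noindent\textit{Step 3: A randomized Newton scheme.} Let $X_0=W+(\eta/s)A'-wJ$ with $w=(p+\eta p')/s$, so that $\|X_0-H\|\le2\eta$. We call the entries of $X+wJ$ on $E\cup E'$ the weights of $X$. The initial weights are at least $1/(2s)$ on $E$, and equal $\eta/s$ on $E'\setminus E$.

Set $\eta_0=4\eta$ and $\eta_{i+1}=\eta_i^{3/2}$. We construct matrices $X_i$ such that
\begin{equation}
\Phi(X_i)=N_i+Z_i,\qquad N_i,Z_i\in\Sy_P,\qquad N_i\succeq0,\qquad\|Z_i\|\le\eta_i\,.\label{newton}
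\end{equation}
By (b), this holds for $i=0$ with $\operatorname{rank}N_0\le3\gamma n$.

Suppose that \eqref{newton} holds and that $\eta_i\ge n^{-3}$. Let $T=T(X_i)$ and $K=Z_i+\eta_iT^\top T$, so that $0\preceq K\preceq3\eta_iP$. Let $\ell=\lceil\eta_i^{1/100}n\rceil$, and draw independent centered Gaussian vectors $x_1,\dots,x_\ell$ with covariance $K$. Define $X_{i+1}=X_i+Y$, where
\[
Y=-\eta_iI+\sum_{a=1}^{\ell}Y_a,\qquad Y_a=\ell^{-1}\Lambda_{X_i,S}(K-x_ax_a^\top)\,.
\]
The increments $Y_a$ are added one at a time, and $S$ is the current set of frozen edges. An edge becomes frozen, for this and all later rounds, once its weight differs from its initial weight by more than half of the latter.

We abort if $\#S>\delta n^2$, if some $Y_a$ has an entry of modulus larger than $n^{-1}\log^2n$, or if $\|Y\|>\eta_i^{9/10}$. If none of this happens, then $\|X_{i+1}-H\|\le\sqrt\eta$. Since $4\eta_i^{9/5}/\gamma\le\eta_{i+1}$, formula \eqref{schur} then gives \eqref{newton} for $i+1$, with
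\[
N_{i+1}=N_i+\ell^{-1}\sum_ax_ax_a^\top\,.
\]
There are $O(\log\log n)$ rounds. Let us show that the probability of aborting is less than one.

Let $B\in\Sy$ with $|B|\le1$. Given the past, $\Tr(BY_a)$ is a centered quadratic form in a standard Gaussian vector. Its matrix has Euclidean norm at most $b=12\eta_i/(\delta\ell)\le1/n$. Hence the conditional expectation of $\exp(\pm\Tr(BY_a)/(4b))$ is at most $e^{1/8}$. It follows that whp no entry of any increment is too large. Multiplying these bounds over $a$, and taking $B=yy^\top$ with $y$ in a $1/4$-net of the sphere, we also obtain
\[
\|Y\|\le\eta_i+Cbn\le\eta_i^{9/10}
\]
with probability at least $1-e^{-n}$ in each round.

It remains to count the frozen edges. As a random vector of $\Sy$, $x_ax_a^\top$ has covariance at most $2\|K\|^2$ times the identity. So a linear map of norm at most $4/\delta$ and rank $d$ sends $(K-x_ax_a^\top)/\ell$ to a vector of mean square at most $C\eta_i^2d/(\delta\ell)^2$. The sum of the factors $C\eta_i^2/(\delta\ell)^2$ over all increments of all rounds is at most $\eta^{1.9}/n$.

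The total change of the weights is a martingale, which we stop if we abort. Taking $d=n^2$, we see that its final mean square is at most $\eta^{1.9}n$. Each frozen edge of $E$ contributes at least $1/n$ to its squared norm. Therefore the final set $S$ satisfies $\E\,\#(S\cap E)\le\eta^{1.9}n^2$. By the rank bound in \eqref{inverse}, the change on $E'\setminus E$ then has mean square at most $2\eta^{3.8}n$. Each frozen edge there contributes at least $\eta^2/n$, so $\E\,\#(S\setminus E)\le2\eta^{1.8}n^2$. By Markov's inequality, $\#S\le\delta n^2$ with probability at least $1/2$.

We may thus fix an outcome in which we reach $\eta_i<n^{-3}$ without aborting. Every weight is then at least a third of its initial value. We finish with ordinary Newton steps $Y=\Lambda_{X_i,\emptyset}(Z_i)$, which leave $N_i$ unchanged. By \eqref{schur} and \eqref{inverse}, they satisfy
\[
|Y|\le4\sqrt n\,\|Z_i\|/\delta,\qquad\|Z_{i+1}\|\le64n\|Z_i\|^2/(\gamma\delta^2)\,.
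\]
These steps converge, and their total size is $O(n^{-5/2})$. The limit $X$ has positive weights, and $\Phi(X)$ is positive semidefinite of rank at most
\[
3\gamma n+n\sum_i\eta_i^{1/100}+O(\log\log n)\le4\gamma n\,.
\]
Consequently $\lambda-X\succeq0$ and $\dim\ker(\lambda-X)\ge(\kappa-5\gamma)n$.

\medskip\noindent\textit{Step 4: Conclusion.} The matrix $M=\lambda-X-wJ$ satisfies $\mathbf{M_1}$ for $E\cup E'$. It has at most one negative eigenvalue. It does have one, because $wn\to\infty$ while $\|\lambda-X\|$ is bounded. This gives $\mathbf{M_2}$.

Suppose that $Mx=0$, and let $t$ be the sum of the coordinates of $x$. Then
\[
w^2t^2n=|(\lambda-X)x|^2\le\|\lambda-X\|\;x^\top(\lambda-X)x=\|\lambda-X\|\,wt^2,
\]
so $t=0$ for large $n$. Hence $\ker M$ consists of the vectors of $\ker(\lambda-X)$ with sum zero. Its dimension is at least $(\kappa-5\gamma)n-1\ge(1-2\theta)n\sqrt p$.

Finally, if $U\in\Sy$ and $MU=0$, then the range of $U$ lies in that of $T=T(X)$. So $U=TYT^\top$ with $Y=PUP$. By Step 2, $|D_{E\cup E'}U|\ge\delta|Y|/2$, which gives $\mathbf{M_3}$. \hfill$\square$

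\subsection{Proof of Theorem \ref{sparse}}

Now $p=p(n)$ is as in the statement, and the upper bound again follows from \eqref{upper}. Fix a small $\varepsilon>0$. The graph $G(n,p)$ contains the union of independent copies of $G(n,\varepsilon p)$ and $G(n,p_1)$, where $p_1=(1-\varepsilon)p$. Since $\varepsilon np\to\infty$, the first copy contains whp a path with $(1-\varepsilon)n$ vertices \cite{AKS}. Cut from it $m=\lfloor(1-\varepsilon)n/\ell\rfloor$ disjoint paths with $\ell=\lceil\sqrt{\varepsilon/p_1}\rceil$ vertices each. Both $\ell$ and $m$ tend to infinity.

In the second copy, the pairs of these paths are joined independently, each with probability at least $q=1-e^{-\varepsilon}$. So we obtain $G(m,q)$ as a minor. By minor monotonicity and Theorem \ref{dense}, whp
\[
\frac{\mu(G(n,p))}{n\sqrt p}\ge(1-3q^{1/64})(1-\varepsilon)^{3/2}\sqrt{q/\varepsilon}-o(1)\,.
\]
The constant on the right tends to $1$ as $\varepsilon\to0$. \hfill$\square$

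\section{Technical results}\label{tech}

\subsection{Asymptotic freeness for regular matrices}

The space $\Sy$ has a natural orthonormal basis indexed by the pairs $e=\{i,j\}$, where $i=j$ is allowed. Let $\xi=(\xi^0,\xi^1,\dots)$ consist of a fixed finite number of independent standard Gaussian vectors of $\Sy$. Fix $p\in(0,1/2)$. Let $E$ be the set of off-diagonal pairs $e$ for which the coordinate $\xi^0_e$ exceeds its upper $p$-quantile. Let $A$ be the adjacency matrix of $E$, and put $D=D_E$.

We consider sequences of random $n\times n$ matrices that are functions of $\xi$. Such a matrix $X$ is called
\begin{itemize}
\item \emph{bounded} if $\|X\|$ is at most a constant;
\item \emph{smooth} if $\E|X|^2=O(n)$, and the map $\xi\mapsto X$ commutes with conjugation by permutation matrices and is $O(n^{-1/2})$-Lipschitz for the Euclidean norms;
\item \emph{regular} if it is a limit of smooth matrices for the seminorm $\limsup_n(\E|X|^2/n)^{1/2}$.
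\end{itemize}
Mean square approximation by simpler functions of independent variables is a known device for matrices with dependent entries; see Banna \textit{et al} \cite{BMP}.

\begin{lemma}\label{closure}
(i) Regularity is preserved by linear combinations, by limits for the above seminorm, by conditional expectation given some of the $\xi^i$, by Lipschitz functions of symmetric matrices, and by products of bounded matrices. If $X$ is regular, then $\operatorname{Var}(\tr X)\to0$.

(ii) The matrix $(A-\E A)/\sqrt n$ is regular. If $X\in\Sy$ is regular and centered, and $P$ is a regular orthogonal projection, then $DX$ and $PXP$ are regular.
\end{lemma}

\noindent\textbf{Proof.} A Lipschitz function acts on symmetric matrices as a Lipschitz map for $|\cdot|$. The nearest point projection onto a ball of the operator norm is $1$-Lipschitz. So a bounded regular matrix is a limit of smooth matrices with the same bound. These facts and the Gaussian Poincar\'e inequality give (i).

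For (ii), approximating the indicator that defines $E$ by a Lipschitz function proves the first assertion. For the second, we may assume that $X$ is smooth and centered. By Gaussian concentration and a net argument, $\|X\|$ and the variables $\sqrt nX_{ij}$ have bounded moments of every order. Up to an arbitrarily small error, we may therefore project $X$ onto a large ball of the operator norm, which settles $PXP$. We may also truncate its entries at a large multiple of $n^{-1/2}$ and then smooth the indicator, which settles $DX$. \hfill$\square$

\medskip
The operators $X\mapsto aXb+b^\top Xa^\top$, with $a$ and $b$ bounded and regular, span a unital algebra $\mathcal A$ of operators on $\Sy$. For a random operator $B$ on $\Sy$, let $\varphi(B)$ be its expected trace divided by $\dim\Sy$. The next proposition says that $D$ is asymptotically free from $\mathcal A$. For operators independent of $D$, results of this type are due to Tulino \textit{et al} \cite{TCSV} and Kunisky \cite{Kun}. Here the elements of $\mathcal A$ may depend on $D$.

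\begin{proposition}\label{free}
If $B_1,\dots,B_k\in\mathcal A$ and $\varphi(B_i)\to0$ for all $i$, then
\[
\varphi\big(B_1(D-p)B_2(D-p)\cdots B_k(D-p)\big)\to0\,.
\]
\end{proposition}

\noindent\textbf{Proof.} We first approximate each factor in the normalized Hilbert--Schmidt norm, keeping its operator norm bounded. We may thus assume that the $B_i$ are built from bounded smooth matrices, with $\varphi(B_i)=0$. We may also replace $D-p$ by the diagonal operator $D^\circ$ whose entries are $\chi(\xi^0_e)$ at off-diagonal pairs and $0$ at the others. Here $\chi$ is bounded, Lipschitz and centered.

Let $e=\{1,2\}$ and $V=B_1D^\circ B_2\cdots D^\circ B_k$. By symmetry, $\varphi(VD^\circ)=\E(V_{ee}\chi(\xi^0_e))+o(1)$. It therefore suffices to prove, by induction on $k$, that $V_{ee}\to0$ in $\mathbb L^2$ for all words of this form. We first show that
\begin{equation}
\max_f|V_{fe}|\to0\quad\text{in probability},\label{offdiag}
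\end{equation}
where $f$ runs over the off-diagonal pairs other than $e$.

These pairs form three orbits under the permutations fixing $1$ and $2$. Let $f$ lie in an orbit of size $N\ge n-2$, and fix $u>0$. Since $\sum_fV_{fe}^2$ is bounded, $\mathbb P(|V_{fe}|>u)=O(1/N)$. Moreover, $V_{fe}$ is an $O(1)$-Lipschitz function of $\xi$. So the event $\{|V_{fe}|>u\}$ contains a neighborhood of fixed radius of $\{|V_{fe}|>2u\}$. The Gaussian isoperimetric inequality gives $\mathbb P(|V_{fe}|>2u)=o(1/N)$, and \eqref{offdiag} follows by a union bound.

Now consider the gradient of $V_{ee}$. The part coming from the $B_i$ has norm $O(n^{-1/2})$. Each factor $D^\circ$ contributes the vector $(\chi'(\xi^0_f)V'_{ef}V''_{fe})_f$, indexed by off-diagonal pairs, where $V'$ and $V''$ are shorter words of the same form. This vector tends to $0$ in $\mathbb L^2$, by \eqref{offdiag} for $f\ne e$ and by induction for $f=e$. The Poincar\'e inequality gives $\operatorname{Var}(V_{ee})\to0$.

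Finally, $\E V_{ee}=\varphi(V)+o(1)$, and $\varphi(V)=0$ if $k=1$. For $k\ge2$, write $B_kB_1=B'+\varphi(B_kB_1)$. Then
\[
\varphi(V)=\varphi(B'D^\circ B_2\cdots B_{k-1}D^\circ)+\varphi(B_kB_1)\,\varphi(D^\circ B_2\cdots B_{k-1}D^\circ)\,.
\]
Both terms tend to $0$ by induction. For $k=2$ the last factor is $\varphi(D^\circ)=0$. \hfill$\square$

\medskip
The following consequence is the Gaussian comparison used in the Appendix.

\begin{proposition}\label{step}
Let $\mathcal F=\sigma(\xi^0,\dots,\xi^{l-1})$. Let $P$ be an $\mathcal F$-measurable regular orthogonal projection with $(\tr P)^2\to q\in(0,p)$ in probability. Let $\Pi$ be the orthogonal projection of $\Sy$ onto $\{X:DX=X,\ PXP=0\}$, and put
\[
\Xi=\Big(\frac{2(1-q)}{n(p-q)}\Big)^{1/2}\,\Pi\xi^l\,.
\]
(i) For $u<(p-q)/(2\sqrt p)$, the expected number of singular values of $D:\Sy_P\to\Sy$ below $u$ is $o(n^2)$.

\noindent(ii) The matrix $\Xi$ is regular. For every bounded, regular, $\mathcal F$-measurable $Z\in\Sy$,
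\begin{equation}
\E\,\big|\E(\Xi Z\Xi\mid\mathcal F)-\tr(Z)I+\tr(PZ)P\big|^2=o(n)\,.\label{cov}
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Let $\mathcal PX=PXP$. By Proposition \ref{free}, $D$ and $\mathcal P$ converge in distribution to free projections of traces $p$ and $q$. The law of the product of two free projections is classical \cite{NS}. On the range of $\mathcal P$, the limiting spectrum of $\mathcal PD\mathcal P$ lies above
\[
\big(\sqrt{p(1-q)}-\sqrt{q(1-p)}\big)^2\ge(p-q)^2/(4p)\,.
\]
This proves (i). It also shows that $\varphi(\Pi)\to p-q$, and that $\Pi=D\,\mathbf 1_{\{0\}}(D\mathcal PD)$ can be approximated in the normalized Hilbert--Schmidt norm by polynomials in $D$ and $\mathcal P$. Any word in $D$ and $\mathcal P$, applied to $\xi^l/\sqrt n$, is centered. So Lemma \ref{closure} shows that $\Xi$ is regular.

Given $B\in\mathcal A$, subtract a deterministic combination of $\mathcal P$ and $1-\mathcal P$ to obtain $B^\circ$ with $\varphi(B^\circ)=\varphi(\mathcal PB^\circ)=0$. Let $V$ be a word in $D$ and $\mathcal P$. When $\varphi(VB^\circ)$ is expanded by freeness, each term contains one of these two vanishing factors. Hence $\varphi(\Pi B^\circ)\to0$. Since $\Pi\mathcal P=0$, this means that
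\[
\varphi(\Pi B)=\frac{p-q}{1-q}\,\varphi\big((1-\mathcal P)B\big)+o(1)\,.
\]
Take $BX=(YXZ+ZXY)/2$, where $Y$ satisfies the same assumptions as $Z$. The trace of $B$ is $(\Tr Y\Tr Z+\Tr YZ)/2$, and that of $\mathcal PB$ is given by the same formula for $PYP$ and $PZP$. Therefore
\[
\E\tr(Y\Xi Z\Xi)=\E\big(\tr Y\tr Z-\tr(PY)\tr(PZ)\big)+o(1)\,.
\]
Given $\mathcal F$, the matrix $\Xi$ is Gaussian with covariance $O(1/n)$. So $\E(\Xi Z\Xi\mid\mathcal F)$ is bounded, and $\|\Xi\|$ has Gaussian tails. By Lemma \ref{closure} and truncation, the matrix inside the norm in \eqref{cov} is an admissible choice of $Y$. This choice gives \eqref{cov}. \hfill$\square$

\subsection{Estimates for operator norms}

\begin{lemma}\label{lehner}
Let $H,Z\in\Sy$ be deterministic, with $Z$ positive definite. Let $\Delta$ be a centered Gaussian vector of $\Sy$ whose covariance is at most $a/n$ times the identity. With probability at least $1-1/n$,
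\[
\lambda_{\max}(H+\Delta)\le\lambda_{\max}\big(Z^{-1}+H+\E(\Delta Z\Delta)\big)+o(1)\,,
\]
where the error term depends only on $a$ and $n$.
\end{lemma}

\noindent\textbf{Proof.} Let $\sigma^2=\|\E\Delta^2\|\le a$, and let $v^2\le a/n$ be the norm of the covariance. Bandeira \textit{et al} \cite{BBvH} prove that, with probability at least $1-e^{-t^2}$, the spectrum of $H+\Delta$ lies within $C(\sqrt{v\sigma}(\log n)^{3/4}+vt)$ of the spectrum of its free semicircular model. By the formula of Lehner \cite{Leh}, the top of the latter is the infimum over positive definite $Z$ of $\lambda_{\max}(Z^{-1}+H+\E(\Delta Z\Delta))$. Take $t=\sqrt{\log n}$. \hfill$\square$

\begin{lemma}\label{subg}
(i) Let $V$ be a random element of $\Sy$ with $\E e^{\Tr(XV)}\le e^{v|X|^2}$ for all $X\in\Sy$, and fix $\alpha\in(0,1]$. Outside an event of exponentially small probability, all submatrices of $V$ with at most $\alpha n$ rows and columns have norm at most $C\sqrt{vn\alpha\log(e/\alpha)}$.

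(ii) Assume \eqref{param}. Let $(M_t)_{0\le t\le1}$ be a continuous martingale in $\Sy$ with $M_0=0$ and $d\langle M\rangle_t\preceq v\,\mathrm{Id}\,dt$, where $v=2\theta/(np)$. Let $M'$ be obtained by stopping each entry when its modulus reaches $1/(2s)$. Then $\|M_1-M_1'\|\le e^{-c/\theta}$ whp.
\end{lemma}

\noindent\textbf{Proof.} Part (i) is a union bound over the sets of rows and columns and over $1/4$-nets of the corresponding spheres.

For (ii), let $\beta=e^{-1/(32\theta)}$. Fix a row, $\ell=\lceil\beta n\rceil$ positions in it, and a sign for each position. The corresponding signed sum of entries of $M'$ is a martingale with quadratic variation at most $v\ell$. It reaches $\ell/(2s)$ with probability at most $e^{-\ell/(16\theta)}$. There are at most $n(2e/\beta)^\ell$ choices. So whp every row has at most $\beta n$ stopped entries.

Let $V=M_1-M_1'$ and $\alpha=\sqrt\beta$. Every unit vector is the sum of a vector of norm at most $1$ with at most $\alpha n$ nonzero coordinates, and an element of the convex body
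\[
\mathcal B=\{y:\ |y|\le1,\ \max_iy_i^2\le1/(\alpha n)\}\,.
\]
Part (i) applies to $V$ and bounds $x^\top Vy$ when both vectors are sparse. Suppose instead that $|x|\le1$ and $y\in\mathcal B$. Only stopped entries contribute to the martingale $x^\top(M_t-M_t')y$. On the above event, its quadratic variation is therefore at most $v\beta/\alpha=v\alpha$. Take $1/4$-nets of the ball and of $\mathcal B$, each for its own norm and of size at most $9^n$. The exponential martingale inequality gives $|x^\top Vy|\le C\sqrt{vn\alpha}$ for all such $x,y$, whp. Hence $\|V\|\le C\sqrt{\alpha\log(e/\alpha)/p}\le e^{-c/\theta}$. \hfill$\square$

\section{Appendix: proof of Theorem \ref{approx}}

Let $\omega=e^{-1/\theta}$. We perform $j_*$ steps of length $\tau=\theta^2/j_*$, where $j_*$ is large in terms of $\theta$ and independent of $n$. The constants in $O(\cdot)$ may depend on $\theta$, but not on $\tau$, $j$ or $n$. It suffices to prove the theorem along a subsequence of any given subsequence. By Lemma \ref{closure}, we may then assume that each of the finitely many regular symmetric matrices below has a nonrandom limiting spectral distribution.

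\medskip\noindent\textit{Step 1: The random walk.} Start from $H_0=(A-\E A)/s$, $\lambda_0=2+2\omega^2$ and $\kappa_{-1}=\kappa$. Suppose that $H_j$ is regular and that its limiting spectral distribution $\rho_j$ has no atom. Let $\mathcal F_j$ be generated by the Gaussian vectors used so far. Put
\[
\kappa_j=\max\big\{\kappa_{j-1},\ \rho_j((\lambda_j-\gamma,\infty))\big\},
\]
and choose $a_j\le\lambda_j-\gamma$ with $\rho_j((a_j,\infty))=\kappa_j$. The projection $P_j=\mathbf 1_{(a_j,\infty)}(H_j)$ is regular because $\rho_j$ has no atom.

Fix a smooth nondecreasing function $f$ that equals $0$ on $(-\infty,-2\omega^2]$ and $1$ on $[-\omega^2,\infty)$. Define
\[
m_j=\int_{x\le a_j}\frac{d\rho_j(x)}{\lambda_j-x},\qquad r_j=\int_{x\le a_j}\frac{d\rho_j(x)}{(\lambda_j-x)^2},\qquad F_j=\int f(x-\lambda_j)\,d\rho_j(x)\,.
\]
We shall prove by induction that
\begin{equation}
H_j\preceq\lambda_j\ \text{ whp},\qquad m_j+\frac{\kappa_j-\kappa}{\gamma}\le1+O(j\tau^{3/2}),\qquad F_j=O(j\tau^{3/2})\,.\label{inv}
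\end{equation}
For $j=0$ this holds because $\rho_0$ is the semicircle law, $\|H_0\|\to2$ and $\int(2-x)^{-1}d\rho_0(x)=1$. For small $\tau$, \eqref{inv} implies
\[
m_j\le2,\qquad\kappa_j\le\kappa+2\gamma,\qquad p-\kappa_j^2\ge\theta p,\qquad F_j=O(\sqrt\tau)\,.
\]

We now drop the index $j$ from $H,\lambda,P,Q,m,r$. Let $R=(\lambda-H)^{-1}Q$, so that $\|R\|\le1/\gamma$. Set $\alpha=\tau\omega/4$ and
\[
\beta=\tau\int_{x>a_j}\frac{d\rho_j(x)}{\lambda+\alpha-x}\le\tau\Big(\frac1{\omega^2}+\frac{F_j}{\alpha}\Big)=O(\sqrt\tau)\,.
\]
Consider the positive definite, bounded, regular matrix
\[
Z_*=\big(\alpha+(\lambda-H)_+\big)^{-1}P+(\lambda-\beta-H)^{-1}Q\,.
\]
Let $\Xi$ and $\Pi$ be as in Proposition \ref{step}, with $q=\kappa_j^2$. By \eqref{cov}, there are $\varepsilon_n\to0$ and an $\mathcal F_j$-measurable subspace $U$ of expected dimension $o(n)$ such that
\[
\E(\Xi Z_*\Xi\mid\mathcal F_j)\preceq\tr(Z_*)I-\tr(PZ_*)P+\varepsilon_n\quad\text{as forms on }U^\perp.
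\]
Replacing $U$ by $PU+QU$, we may assume that it is invariant under $P$.

Define $\Delta=\Delta_j$ in the same way as $\sqrt\tau\,\Xi$, but with $\Pi$ replaced by the projection onto those matrices in its range that vanish on $U$. Given $\mathcal F_j$, the matrix $\Delta$ is centered Gaussian and supported on $E$, it satisfies $P\Delta P=0$, and its covariance is at most $2\tau/(n\theta p)$.

On average we have imposed only $o(n^2)$ new linear conditions, so $\E|\Delta-\sqrt\tau\,\Xi|^2=o(n)$. Thus $\Delta$ is regular, and $\Delta/\sqrt\tau$ satisfies \eqref{cov}. In particular, up to errors of mean square $o(n)$,
\begin{equation}
\E(\Delta R\Delta\mid\mathcal F_j)=\tau mI,\qquad\E(\Delta R^2\Delta\mid\mathcal F_j)=\tau rI\,.\label{second}
\end{equation}
Moreover, $\Delta$ vanishes on $U$, and its conditional covariance is dominated by that of $\sqrt\tau\,\Xi$. Hence, on the whole space,
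\begin{equation}
\E(\Delta Z_*\Delta\mid\mathcal F_j)\preceq\tau\big(\tr(QZ_*)I+\tr(PZ_*)Q+\varepsilon_n\big)\,.\label{oneside}
\end{equation}

Finally, let $\Gamma_j$ be $\tau^2n^{-1/2}$ times a new standard Gaussian vector of $\Sy$, and put
\[
H_{j+1}=H_j+\Delta_j+\Gamma_j,\qquad\lambda_{j+1}=\lambda_j+\tau(m_j+\omega)\,.
\]
The matrix $H_{j+1}$ is regular. Because of $\Gamma_j$, the law $\rho_{j+1}$ is a free convolution with a semicircle law \cite{AGZ}, and so it has no atom \cite{Bia}.

By Lemma \ref{subg}(i), outside an event of exponentially small probability,
\[
\|\Delta_j\|=O(\sqrt\tau),\qquad\|\Gamma_j\|=O(\tau^2),\qquad\|H_{j+1}\|\le C/\sqrt p\,.
\]
These norms also have Gaussian tails. We may therefore take expectations in the expansions below and let $n\to\infty$. The effect of $\Gamma_j$ is always absorbed in the error $O(\tau^{3/2})$.

\medskip\noindent\textit{Step 2: Proof of \eqref{inv} for $j+1$.} Whp $Z_*^{-1}+H\preceq\lambda+\alpha-\beta Q$. Also $\tau\tr(PZ_*)\to\beta$ and $\tr(QZ_*)\to m+O(\sqrt\tau)$ in probability. Lemma \ref{lehner} and \eqref{oneside} give, whp,
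\[
\lambda_{\max}(H_{j+1})\le\lambda+\alpha+\tau m+O(\tau^{3/2})<\lambda_{j+1}\,.
\]

Next, on the range of $Q$, the inverse of $Q(\lambda_{j+1}-H-\Delta)Q$ equals
\[
R+R\Delta R-\tau(m+\omega)R^2+R\Delta R\Delta R+O(\tau^{3/2})\,.
\]
By \eqref{second}, its expected normalized trace is asymptotically at most $m+O(\tau^{3/2})$. By Cauchy interlacing, the same bound holds for the integral of $1/(\lambda_{j+1}-x)$ over the lowest $1-\kappa_j$ of the mass of $\rho_{j+1}$. To obtain $m_{j+1}$, we remove a further mass $\kappa_{j+1}-\kappa_j$, on which the integrand is at least $1/\gamma$. Thus
\[
m_{j+1}+(\kappa_{j+1}-\kappa_j)/\gamma\le m_j+O(\tau^{3/2})\,.
\]

For the third claim, let $x_i$ be the eigenvalues of $H$, and write $\Delta$ in an eigenbasis. Recall that $P\Delta P=0$, and note that $f(\cdot-\lambda)$ vanishes near $(-\infty,a_j]$. The second order term in $\Delta$ of $\tr f(H+\Delta-\lambda)$ is therefore
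\[
\frac1n\sum_{x_i>a_j\ge x_k}\frac{f'(x_i-\lambda)\Delta_{ik}^2}{x_i-x_k}\le\Big(1+\frac{4\omega^2}\gamma\Big)\tr\big(f'(H-\lambda)\Delta R\Delta\big)\,.
\]
The first order term is centered, and the change of $\lambda$ contributes $-\tau(m+\omega)\tr f'(H-\lambda)$. Since $4m\omega^2/\gamma\le\omega$, \eqref{second} gives $F_{j+1}\le F_j+O(\tau^{3/2})$. This completes the induction.

\medskip\noindent\textit{Step 3: Comparison with the semicircle law.} We show that
\begin{equation}
r_j\ge c\,\theta^{-4}\quad\text{for all }j\le j_*\,.\label{rate}
\end{equation}
Restore the missing blocks by setting
\[
\widetilde H_j=H_j+\sqrt{2\tau/n}\,\sum_{i<j}P_i\tilde\xi^iP_i\,,
\]
where the $\tilde\xi^i$ are new standard Gaussian vectors. Let $\widetilde\Delta$ be an increment of $\widetilde H$ without its $\Gamma$ term. By \eqref{cov}, the conditional expectation of $\widetilde\Delta Z\widetilde\Delta$ is $\tau\tr(Z)I$ up to a negligible error. After truncation, this applies to the powers of $\widetilde H_j$. The limiting moments $M_k(j)$ of $\widetilde H_j$ thus satisfy, for each fixed $k$,
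\[
M_k(j+1)=M_k(j)+\frac{\tau k}2\sum_{a+b=k-2}M_a(j)M_b(j)+O(\tau^{3/2})\,.
\]
This is the Euler scheme for the triangular system solved by the moments of the semicircle law of variance $1+t$.

Let $\sigma_j$ be that law at $t=j\tau$, and let $e_j=2\sqrt{1+j\tau}$ be its upper edge. The supports being uniformly bounded, the Wasserstein distance $W_2$ between $\sigma_j$ and the limiting law of $\widetilde H_j$ tends to $0$ with $\tau$, uniformly in $j$. By orthogonality of the added blocks,
\[
\E|\widetilde H_j-H_j|^2/n\to\tau\sum_{i<j}\kappa_i^2\le\theta^2p\,.
\]
The Hoffman--Wielandt inequality now gives, for small $\tau$,
\begin{equation}
W_2(\rho_j,\sigma_j)\le\sqrt p\,.\label{wass}
\end{equation}

Put $\zeta=\theta^8$, and suppose that $\lambda_j\ge e_j+\zeta$. By \eqref{wass}, the mass of $\rho_j$ above $e_j+\zeta/2$ is at most $4p/\zeta^2$. The function $1/(\lambda_j-\min(x,e_j+\zeta/2))$ is $4\zeta^{-2}$-Lipschitz. Hence
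\[
m_j\le\int\frac{d\sigma_j(x)}{e_j+\zeta-x}+\frac{4\sqrt p}{\zeta^2}+\frac{4p}{\zeta^2\gamma}\le\frac1{\sqrt{1+j\tau}}-\frac{\sqrt\zeta}2+C\theta^{15}.
\]
Since $e_{j+1}-e_j=\tau/\sqrt{1+j\tau}+O(\tau^2)$, the difference $\lambda_j-e_j$ decreases at such a step. At any other step it increases by $O(\tau)$ at most. So $\lambda_j\le e_j+2\zeta$ for all $j$.

By \eqref{wass} again, $\rho_j$ gives mass at least $c\zeta^{3/2}-p/\zeta^2$ to $[e_j-2\zeta,\infty)$. At most $\sqrt p$ of this mass lies above $a_j$. Therefore $r_j\ge c\zeta^{3/2}/(4\zeta)^2$, which is \eqref{rate}.

\medskip\noindent\textit{Step 4: Contraction of the cluster.} Let $L_j$ be the integral of $\lambda_j-x$ over the highest $\kappa$ of the mass of $\rho_j$. Let $P'\preceq P$ project onto the top $(\kappa+o(1))n$ eigenvectors of $H$, and put $X=(\lambda-H)P'$. Consider the trial map $T=P'+R\Delta P'$. Since $P'\Delta P'=0$,
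\begin{align*}
T^\top T&=P'+P'\Delta R^2\Delta P',\\
T^\top(\lambda-H-\Delta)T&=X-P'\Delta R\Delta P'+O(\tau^{3/2})\,.
\end{align*}
The normalized trace of the compression of $\lambda-H-\Delta$ to the range of $T$ is thus
\[
\tr X-\tr(P'\Delta R\Delta)-\tr(X\Delta R^2\Delta)+O(\tau^{3/2})\,.
\]
Ky Fan's minimum principle and \eqref{second} give
\[
L_{j+1}\le L_j-\tau\kappa m_j-\tau r_jL_j+\tau\kappa(m_j+\omega)+O(\tau^{3/2})\le(1-\tau r_j)L_j+\tau\omega+O(\tau^{3/2})\,.
\]
We have $L_0\le5$ and $j_*\tau=\theta^2$. By \eqref{rate}, for small $\theta$ and then small $\tau$,
\begin{equation}
L_{j_*}\le5e^{-c/\theta^2}+\theta^2\omega+O(\sqrt\tau)\le\omega\,.\label{width}
\end{equation}

\medskip\noindent\textit{Step 5: Verification of (a)--(d).} Take $H=H_{j_*}$, $P=P_{j_*}$ and $\lambda=\lambda_{j_*}\le3$.

Interpolate each Gaussian step by a Brownian motion. Then $\sum_j\Delta_j=M_1$ for a martingale that is supported on $E$ and satisfies the assumptions of Lemma \ref{subg}(ii). Set $W=A/s+M_1'$. Its entries on $E$ are at least $1/(2s)$, and whp
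\[
\|W-(p/s)J-H\|\le\|M_1-M_1'\|+\sum_j\|\Gamma_j\|+p/s\le e^{-c/\theta}+O(\tau)\,.
\]
This gives (a), for a sufficiently small $c_0\le1/2$ and small $\tau$.

By \eqref{width} and Markov's inequality, $\rho_{j_*}$ gives mass at least $\kappa-\sqrt\omega$ to $[\lambda-\sqrt\omega,\lambda]$. Since $\kappa\le\kappa_{j_*}\le\kappa+2\gamma$ and $\sqrt\omega\le\eta$, property (b) follows from \eqref{inv} and the choice of $a_{j_*}$. Property (c) follows from Proposition \ref{step}(i), because $(p-\kappa_{j_*}^2)/(2\sqrt p)\ge5\gamma$.

Lastly, Lemma \ref{subg}(i) applies to $H$ with $v=C/(np)$. So whp all its submatrices of order at most $p^2n$ have norm at most $1$. Let $y$ be a unit vector in the range of $P$. Let $y'$ be obtained by setting its $\lfloor p^2n\rfloor$ coordinates of largest modulus to zero. By \eqref{wass} we have $a_{j_*}\ge3/2$, and so
\[
3/2\le y^\top Hy\le1+3\|H\|\,|y'|\,.
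\]
Thus $|y'|\ge c\sqrt p$. On the other hand, $|y'|^2\le\|y\|_1^2/(p^2n)$. This proves (d). \hfill$\square$

\end{document}
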